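\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\def\real{\mathbb R}
\def\graph{{\mathcal G}}
\def\graphbar{\overline{\graph}}
\def\bdry{\partial \graphbar}
\def\vertexset{{\mathcal V}}
\def\interior{\vertexset_{int}}
\def\edgeset{{\mathcal E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\title{\bf Conservation of Current and \\
the Dirichlet Problem for \\
Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carlson proved that the Dirichlet problem is uniquely solvable on a
resistance network whose metric completion is compact and weakly connected.
A short elementary proof is given. Conservation of current, applied to finite
superlevel sets, shows that the solutions of finite Dirichlet problems converge
uniformly, with an explicit error bound. No energy form or Hilbert space is used,
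and the boundary data need not be approximated.
\end{abstract}

\section{Introduction}

A transport network with a few large branches and very many small ones can be
idealized as an infinite graph whose edge lengths are resistances.
Completing the graph in its path metric supplies a boundary, and it is natural to ask
whether continuous voltages on that boundary determine a steady state inside.
Carlson \cite[Theorem 4.5]{Carlson11} showed that they do when the completion is compact and
weakly connected, the latter meaning that any two points can be cut apart by deleting finitely
many edges. The purpose of this note is to prove that theorem by summing Kirchhoff's
current law over finite sets. The semigroups also constructed in
\cite{Carlson11} are not considered.

The original proof, like its metric graph counterparts \cite{Carlson08,Carlson12},
approximates the data by eventually flat functions using the Stone--Weierstrass theorem,
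and corrects each approximation by inverting a Friedrichs extension.
Vertices of degree one are then handled by a modification of the graph.
The simplest earlier proof known to us is in \cite[Section 3]{Carlson21}.
It builds a Hilbert space of finite energy functions, shows that convergence there is uniform,
solves the problem for locally constant data by orthogonal projection, and concludes by density.
Finite energy functions also underlie the solutions on the Royden boundary in \cite{GHKLW,KLSW}.
For the boundary of ends there is a probabilistic approach through the convergence
of the random walk and the decay of its Green function \cite{CSW,Woess}.

The argument below extends the data to a continuous function $g$, and lets $h$ be
harmonic on a finite set and equal to $g$ elsewhere. Everything follows from the inequality
\[ |h(v) - g(v)| \le \epsilon + C(W)\, d(v,\bdry ), \qquad 0 \le g \le 1. \]
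Here $C(W)$ is the total conductance of a finite set of edges whose deletion leaves
components on which $g$ varies by at most $\epsilon$.
Continuous data are treated directly, and vertices of degree one need no separate argument.

The tools are classical. Exhausting the interior after extending the data
is Wiener's method \cite{Wiener}, and the exhaustion by distance from the boundary appears in
\cite{Carlson20}. The finite Dirichlet problem is in \cite{Doyle}.
That no edge carries more than the total current is a familiar fact about
finite networks \cite{Lyons}, and the flux through level sets is studied in
\cite[Section 3.4]{Carlson21}, after existence has been established.
The contribution here is the inequality above, and its use in place of the energy theory.

The second section recalls the setting and produces the set $W$.
The third section proves the inequality and deduces the theorem.
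No result from the cited works is assumed.

\section{Weakly connected graphs}

\subsection{Topology}

Throughout, $\graph$ is a connected, locally finite simple graph with countable
vertex set $\vertexset$ and nonempty edge set $\edgeset$. An edge $e = [u,v]$ has a length
$R(e) = R(u,v) > 0$ and a conductance $C(e) = C(u,v) = 1/R(e)$.
For a finite set $W \subset \edgeset$, put
\[ C(W) = \sum_{e \in W} C(e), \]
and let $\graph - W$ be the graph left when the edges of $W$ are deleted.

The distance $d(u,v)$ between vertices is the infimum of the lengths of finite paths joining them,
and $\graphbar$ is the completion of $(\vertexset ,d)$. By local finiteness each vertex is an
isolated point of $\graphbar$. With $\interior$ denoting the vertices of degree at least two,
the {\it boundary} is the closed set
\[ \bdry = \graphbar \setminus \interior . \]
We assume $\bdry \ne \emptyset$. This convention is tacit in \cite{Carlson11} and explicit in
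\cite{Carlson12}. For compact $\graphbar$ it excludes only finite graphs without
vertices of degree one, where there are no data and every constant is a solution.

A {\it path} is a sequence of successively adjacent vertices, with repetitions allowed.
It may be infinite in either direction, in which case its endpoint in that direction is
its limit in $\graphbar$. The completion is {\it weakly connected} if any two distinct points
$x,y \in \graphbar$ admit a finite set of edges which no path from $x$ to $y$ can avoid.

If $v \in \vertexset$, $x \in \graphbar$ and $d(v,x) < r$, then some path from $v$ to $x$
has length less than $r$. For a vertex $x$ this is the definition of $d$.
Otherwise choose vertices $z_k \to x$ with $z_0 = v$ and $\sum_k d(z_k,z_{k+1}) < r$,
and join consecutive terms by finite paths whose lengths have sum less than $r$.

\subsection{Continuous functions}

Weak connectivity is used only in the following lemma, which takes the place of the
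density theorem \cite[Theorem 2.12]{Carlson11}.

\begin{lem} \label{cut}
Suppose $\graphbar$ is compact and weakly connected, $g:\graphbar \to \real$ is continuous,
and $\epsilon > 0$. There is a finite set $W \subset \edgeset$ such that
\begin{equation} \label{osc}
|g(u) - g(v)| \le \epsilon \quad
\text{whenever $u,v$ lie in one component of $\graph - W$.}
\end{equation}
\end{lem}

\begin{proof}
Let the finite sets $W_n$ increase to $\edgeset$. If none satisfies \eqref{osc}, there are
vertices $u_n,v_n$, joined by a finite path avoiding $W_n$, with $|g(u_n) - g(v_n)| > \epsilon$.
Along a subsequence $u_n \to x$ and $v_n \to y$, and $x \ne y$ since $g(x) \ne g(y)$.
Take a finite set $W$ which no path from $x$ to $y$ avoids.
For large $n$ in the subsequence $W \subset W_n$, and there are paths from $x$ to $u_n$ and
from $v_n$ to $y$ which are shorter than every edge of $W$.
Together with the path from $u_n$ to $v_n$ they form a path from $x$ to $y$ avoiding $W$,
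a contradiction.
\end{proof}

\section{Boundary value problems}

\subsection{Harmonic functions}

A function $h$ is {\it harmonic on} a set $K \subset \interior$ if
\begin{equation} \label{kirchhoff}
\sum_{w \sim u} C(u,w)\bigl( h(u) - h(w) \bigr) = 0, \qquad u \in K.
\end{equation}
The summand is the current from $u$ to $w$.
When $K = \interior$, the function is called {\it harmonic on $\graph$}.

\begin{lem} \label{maxprin}
Suppose $\graphbar$ is compact and $K \subset \interior$.
A continuous function $h:\graphbar \to \real$ which is harmonic on $K$ attains its maximum
and minimum on $\graphbar \setminus K$. If $K$ is finite, then for each continuous
$g:\graphbar \to \real$ there is a continuous $h$ which is harmonic on $K$ and equals $g$ off $K$.
\end{lem}

\begin{proof}
Suppose the maximum is attained only in $K$. By \eqref{kirchhoff} every neighbor of a
maximum point is a maximum point. Then $h$ is constant on $\vertexset$, hence on $\graphbar$,
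and the maximum is attained on $\bdry$, a contradiction. The minimum is treated in the same way.

For finite $K$, changing the values of $g$ on $K$ preserves continuity, and \eqref{kirchhoff} is a
square linear system for the new values. By the first part the homogeneous system has only the
zero solution, so the system is solvable.
\end{proof}

\subsection{Conservation of current}

The main estimate does not depend on the size of the finite set $K$.

\begin{lem} \label{current}
Let $g,h:\graphbar \to [0,1]$, where $h$ is harmonic on a finite set $K \subset \interior$
and $h = g$ off $K$. If $\epsilon \ge 0$ and the finite set $W$ satisfies \eqref{osc}, then
\begin{equation} \label{main}
|h(v) - g(v)| \le \epsilon + C(W)\, d(v,\bdry ), \qquad v \in \vertexset .
\end{equation}
\end{lem}

\begin{proof}
Let $v = v_0,v_1,\dots$ be a path of finite length $\ell$ from $v$ to a point of $\bdry$, and put
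$t = g(v) + \epsilon$. It is enough to show
\[ h(v) \le t + C(W)\,\ell , \]
since one may then take the infimum over paths, and repeat the argument with $1-g$ and $1-h$.
If the path uses an edge of $W$, then $C(W)\,\ell \ge 1$ and there is nothing to prove.
So assume the path stays in the component $U$ of $\graph - W$ containing $v$.

On $U \setminus K$ we have $h = g \le t$. The path leaves $K$, because $K$ is closed and disjoint from
$\bdry$. Hence there is a first index $j$ with $h(v_j) \le t$. For $i < j$ the set
\[ S = \{ u \in U : h(u) \ge h(v_i) \} \]
is contained in $K$, since $h(v_i) > t$. Sum \eqref{kirchhoff} over the finite set $S$.
Edges with both ends in $S$ cancel, leaving
\[ \sum_{u \in S,\ w \notin S,\ w \sim u} C(u,w)\bigl( h(u) - h(w) \bigr) = 0. \]
If $[u,w] \notin W$, then $w \in U \setminus S$, so the term is positive.
If $[u,w] \in W$, the term is at least $-C(u,w)$.
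The negative terms thus total at least $-C(W)$, and so no term exceeds $C(W)$. Consequently
\[ h(v_i) - h(v_{i+1}) \le C(W)\, R(v_i,v_{i+1}). \]
Indeed, this is the bound on a single term if $v_{i+1} \notin S$, while the left side is
nonpositive if $v_{i+1} \in S$. Adding over $i < j$ gives
$h(v) \le h(v_j) + C(W)\,\ell \le t + C(W)\,\ell$.
\end{proof}

\subsection{The Dirichlet problem}

\begin{thm}[Carlson] \label{dirichlet}
Let $\graph$ be connected, with $\graphbar$ compact and weakly connected.
For each continuous $F:\bdry \to \real$ there is exactly one continuous
$f:\graphbar \to \real$ which is harmonic on $\graph$ and equals $F$ on $\bdry$.
\end{thm}

\begin{proof}
Uniqueness follows from Lemma~\ref{maxprin}, applied to the difference of two solutions.

For existence, an affine change of values reduces to the case $0 \le F \le 1$.
Extend $F$ by $g(z) = F(p(z))$, where $p(z)$ is a point of $\bdry$ nearest to $z$.
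The extension is continuous, because interior vertices are isolated and
$d(p(z),x) \le 2d(z,x)$ for $x \in \bdry$. The sets
\[ K_n = \{ z \in \graphbar : d(z,\bdry ) \ge 1/n \} \]
increase to $\interior$. They are compact and discrete, hence finite.
Lemma~\ref{maxprin} provides continuous functions $h_n:\graphbar \to [0,1]$, harmonic on $K_n$
and equal to $g$ off $K_n$.

Given $\epsilon > 0$, take $W$ from Lemma~\ref{cut}. For $m \ge n$ the function $h_m - h_n$ is
harmonic on $K_n$. Off $K_n$ it equals $h_m - g$, which vanishes on $\bdry$ and,
by Lemma~\ref{current}, has absolute value at most $\epsilon + C(W)/n$ at the other points.
Lemma~\ref{maxprin} now gives
\begin{equation} \label{cauchy}
\max_{\graphbar} |h_m - h_n| \le \epsilon + C(W)/n, \qquad m \ge n.
\end{equation}
Since $W$ does not depend on $m$ or $n$, the sequence $h_n$ is uniformly Cauchy.
Its limit $f$ is continuous and equals $F$ on $\bdry$.
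At each interior vertex the finite sum \eqref{kirchhoff} vanishes for all $h_n$ with $n$ large,
and so it vanishes for $f$.
\end{proof}

The proof also gives rates. With the same normalization, passing to the limit in
\eqref{cauchy} and \eqref{main} yields
\[ \max_{\graphbar} |f - h_n| \le \epsilon + C(W)/n, \qquad
|f(v) - g(v)| \le \epsilon + C(W)\, d(v,\bdry ). \]
If $F$ has finite range, a set $W$ chosen for small enough $\epsilon$ satisfies \eqref{osc}
with $\epsilon = 0$. The boundary values are then approached at a linear rate.

\end{document}
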